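# All local symmetries of the deformed H equations and of their Toda systems on black–white rhombic tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the local symmetries, of every order, of the deformed H equations of Adler, Bobenko and Suris. The equations are placed on any rhombic tiling of the plane with angles bounded below, with arbitrary parameters on its strips. We do the same for the discrete Toda type equations on the black and on the white vertices. A parameter value carries an infinite hierarchy exactly when its strips cut the plane into bands of bounded width, and it then carries only one. Modulo the hierarchies, the symmetries form an explicit space of dimension at most four for the quad equations and at most five for the Toda equations.

## 1 Introduction

Adler, Bobenko and Suris [2] found three deformations of the H equations of [1], which distinguish black from white vertices. Xenitidis and Papageorgiou [3] studied them on the chessboard lattice. For each they obtained two Toda type equations, a Lax pair, a list of five-point symmetries and two infinite hierarchies.

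For the undeformed equations, five-point symmetries were computed in [4, 5]. Hierarchies were built from master symmetries [6], recursion operators [7] and Bäcklund transformations [8]. The three-point symmetries of the deformed equations and of Boll's larger family were studied in [9], and examples with periodic lattice parameters in [10]. These works concern the square lattice, and they either construct symmetries or classify them on a prescribed stencil. The equations themselves make sense on general bipartite quad-graphs, and the Toda equations on general planar graphs [11, 12, 13].

Here we remove both restrictions. Our main result, Proposition 5.2, lists all local symmetries of the deformed equations and of their Toda equations. Neither the tiling nor the parameters need be periodic, and a symmetry may depend on the vertex in any way. On the chessboard lattice the result shows that there are exactly two hierarchies, and it supplies symmetries missing from the list in [3]. On a Penrose tiling there are exactly five hierarchies. To our knowledge, no such classification was available on general tilings, or for the Toda equations.

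Three ingredients are borrowed. The three-point characteristic and its relation to variations of the parameters come from [3, 5, 6]. Expanding it along a Bäcklund transformation is Rasin's Gardner method [8]. Recording strips by the degeneracies of a product of Lax matrices goes back to Adler and Veselov [13]. The main new step is the proof of completeness.

Section 2 fixes the geometric notation, and Section 3 presents the equations. Section 4 derives coordinates from the Bäcklund transformation and shows that long transfer matrices are generic. The classification is proved in Section 5, and Section 6 lists open questions. Calculations specific to each equation are in the appendices.

## 2 Notation and preliminaries on tilings and symmetries

Let $D$ be an edge-to-edge tiling of the plane by unit rhombi whose angles are bounded below by a positive constant. We also write $D$ for its set of vertices, coloured black and white alternately. Vertex degrees are bounded and at least three. The ball of radius $r$ about $v$ in the graph distance is $B_r(v)$.

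A *strip* is a maximal sequence of rhombi glued along parallel edges, its *rungs*. It is bounded by two translates of a Lipschitz graph, with a constant depending only on $D$, and it splits the vertices into two *sides*. Two strips cross at most once [14]. A strip *crosses a set* if the set meets both of its sides.

A shortest path crosses no strip twice. Indeed, between two successive crossings it must cross every strip that passes between the two rungs, so following the boundary of the strip would save two steps.

Each strip carries a complex *label*, and crossing strips have different labels. The strips with label $\alpha$ are therefore disjoint. They cut the vertices into *$\alpha$-regions*, which are the nodes of a tree whose edges are the $\alpha$-strips. The *chain* from a vertex $x$ to an $\alpha$-strip $t$ is the path $t_1,\dots,t_k=t$ in this tree starting at the region of $x$.

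An $\alpha$-region is *$\rho$-thin* if it is bounded by exactly two $\alpha$-strips and both cross $B_\rho(v)$ for every vertex $v\in D$ of the region. A label is *regular* if, for some $\rho$, all its regions are $\rho$-thin.

The strips are walls in the sense of [15], so they define a CAT(0) cube complex, whose graph $M$ is median. For the square lattice $M=D$, and for a Penrose tiling $M=\mathbb Z^5$. We use the following standard facts [15, 16].

- **(M1)** $M$ is bipartite and contains $D$. Its hyperplanes are the strips, with the same crossings and nestings. A path is a geodesic exactly when it crosses no strip twice. The edges at a vertex that lead towards a given vertex span a cube.
- **(M2)** The convex sets are the intersections of sides of strips. They are also the connected sets that contain the fourth vertex of a square whenever they contain three. A set and its convex hull are crossed by the same strips.
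- **(M3)** For a vertex $x$, a convex set $C$ contains a *gate*, which lies on a geodesic from $x$ to each vertex of $C$. The strips separating $x$ from the gate are those separating $x$ from $C$.

Sides, regions and chains extend to $M$. We write $g(x,t)$ for the gate of $x$ in the far side of $t$, and $C_r(v)$ for the hull of $B_r(v)$.

A *local symmetry* of a system of equations for the values $u_v$ is a vector field $X=\sum X_v\partial_{u_v}$ that satisfies the linearized equations on solutions, where $X_v$ depends only on the unknowns in $B_r(v)$. The radius $r$ is arbitrary but independent of $v$. Without a common radius, every variation of the Cauchy data would qualify. An *extended point symmetry* is a field
$$\sum_v\xi_v(u_v)\partial_{u_v}+\sum_s\dot\alpha_s\partial_{\alpha_s}$$
satisfying the same criterion, with one constant $\dot\alpha_s$ for each strip $s$.

## 3 Integrable discrete equations on a black–white tiling

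Let a face have black values $b,b'$ and white values $w,w'$. Let the edges $bw$, $b'w'$ have label $\alpha$ and the other two label $\beta$, and put $\theta=\alpha-\beta$. The deformed equations are $Q=0$, where

$$
\begin{aligned}
\mathrm{H1}^\epsilon:\quad Q&=(b-b')(w-w')-\theta(w+w'),\\
\mathrm{H2}^\epsilon:\quad Q&=(b-b')(w-w')-\theta\big[b+b'-(w+\alpha)(w'+\alpha)-(w+\beta)(w'+\beta)\big],\\
\mathrm{H3}^\epsilon:\quad Q&=\alpha(bw+b'w')-\beta(bw'+b'w)-(\alpha^2-\beta^2)\Big(\delta+\frac{ww'}{\alpha\beta}\Big).
\end{aligned}
$$

The parameter $\epsilon\ne0$ of [3] has been scaled out, as in Appendix A.

For $\mathrm{H3}^\epsilon$ the labels are nonzero, and crossing strips have labels with different squares. We may then assume that no two labels are opposite. Indeed, reversing the sign of a label, and of all values on one side of its strip, preserves the equations.

These equations are consistent around the cube and have the tetrahedron property [2]: the four values of either colour on a cube satisfy a relation of their own. The polynomial $Q$ is invariant under $(b,w)\leftrightarrow(b',w')$ and changes sign under $(w,\alpha)\leftrightarrow(w',\beta)$. Moreover,
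$$Q_{w'}Q_{b'}-QQ_{w'b'}=\kappa(\alpha,\beta)\,f(b,w;\alpha),\tag{1}$$
and likewise on the other edges, with $\kappa$ and $f$ given in Appendix A.

Consider a vertex with value $x$ and edge labels $\alpha_1,\dots,\alpha_d$ in counterclockwise order. Let $x_i$ be the opposite value in the face between edges $i$ and $i+1$. Put $\theta_i=\alpha_i-\alpha_{i+1}$ and $\gamma_i=\alpha_i/\alpha_{i+1}$. Composing the three-leg forms of Appendix A around the vertex gives the Toda equations.

| Name | Equation | Origin |
|---|---|---|
| T1 | $\sum_i\dfrac{\theta_i}{x-x_i}=0$ | $\mathrm{H1}^\epsilon$ white |
| T2 | $\prod_i\dfrac{x-x_i+\theta_i}{x-x_i-\theta_i}=1$ | $\mathrm{H1}^\epsilon$ black, $\mathrm{H2}^\epsilon$ white |
| T3 | $\prod_i\dfrac{(\tau+\theta_i)^2-x_i}{(\tau-\theta_i)^2-x_i}=1$, $\;x=\tau^2$ | $\mathrm{H2}^\epsilon$ black |
| T4$_\delta$ | $\prod_i\dfrac{\gamma_i\tau+\delta/(\gamma_i\tau)-x_i}{\tau/\gamma_i+\delta\gamma_i/\tau-x_i}=1$, $\;x=\tau+\dfrac\delta\tau$ | $\mathrm{H3}^\epsilon$ black; white gives T4$_0$ |

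Conversely, a generic solution of a Toda equation extends to the other colour once one value is chosen [12]. We therefore use the general solution of the quad equation for both problems.

**Proposition 3.1 (General solution).** *There is a solution $u$ on all squares of $M$, with values in a field $\mathcal F$, with the following property. For convex $C$ and $x\in C$, the field $\mathcal F_C$ generated over $\mathbb C$ by the values on $C$ is freely generated by $u_x$ and the $u_{g(x,t)}$, where $t$ crosses $C$. The values on a connected set generate the field of its hull, and the values on a geodesic are algebraically independent.*

**Proof.** We follow the idea of [13]. Fix $o$ and assign independent indeterminates to $o$ and to all $g(o,t)$. We define $u_y$ by induction on the distance from $o$. The inductive claim is that the values on any geodesic from $o$ to $y$ generate the field of the indeterminates attached to $o$ and to the strips crossed.

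If only one edge at $y$ leads towards $o$, then $y$ is one of the gates. Otherwise two such edges span a square whose other three values are independent, and the equation defines $u_y$. It can be solved back for either neighbour of $y$, which gives the claim. Three such edges span a cube, so by consistency $u_y$ does not depend on the square.

The same recursion from $x$ shows that the stated elements generate $\mathcal F_C$. If $C$ is finite and contains $o$, their number is the transcendence degree, so they are free. Every finite subfamily lies in such a set. The last assertions follow from (M2) and counting. ∎

Fix a numerical solution whose free generators are algebraically independent over the countable field generated by the labels and $\delta$. All our changes of coordinates are regular there. Let $\mathcal A_C$ be the field of germs, at this solution, of meromorphic functions of finitely many generators of $\mathcal F_C$. Characteristics are taken from $\mathcal A=\mathcal A_M$, so they are not assumed rational.

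## 4 Bäcklund transformation and transfer matrices

To an edge $xy$ with label $\beta$, attach a quadrilateral whose new edges $u_xp_x$ and $u_yp_y$ have label $\lambda$. Its equation is a Möbius relation $p_y=L_{yx}(\lambda)p_x$. This is the Bäcklund transformation, and the Lax matrix, of [3]. By consistency, the product $L_{yx}$ along a path from $x$ to $y$ depends only on the end points. A prime denotes the derivative of a Möbius map in its argument.

By (1), the determinant of the matrix of an edge is nonzero at every label other than $\beta$, and has a simple zero at $\lambda=\beta$. There the equation becomes $(u_x-p_y)(u_y-p_x)=0$. Hence
$$L_{yx}(\beta+z)\,\zeta=u_x+z\,m(\zeta,z),\tag{2}$$
where $m(\cdot,z)$ is a Möbius map that is invertible at $z=0$, with pole at $u_y$.

**Proposition 4.1 (Bäcklund coordinates).** *Let $t_1,\dots,t_k=t$ be the chain from $x$ to an $\alpha$-strip $t$. Let $y$ lie in the $\alpha$-region just beyond $t$, and let $\zeta$ be a power series with transcendental constant term. Then*
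$$L_{xy}(\alpha+z)\,\zeta\equiv p_{x,t}:=\sum_{i=1}^k\pi_{x,t_i}z^{i-1}\pmod{z^k},$$
*where $\pi_{x,t_i}\in\mathcal F$ depends only on $x$ and $t_i$. For convex $C\ni x$, the elements $u_x$ and $\pi_{x,t}$, with $t$ crossing $C$, freely generate $\mathcal F_C$.*

**Proof.** Travel from $y$ to $x$ on a geodesic through $g=g(x,t)$. No $\alpha$-edge is met before $g$. The next edge crosses $t$, and by (2) it makes the constant term equal to $u_g$.

From then on, the constant term is a nonconstant Möbius function of the value at the start of the last $\alpha$-edge, with coefficients depending on later values. The values on a geodesic are independent, so the constant term never meets the pole of the next map.

Each step therefore replaces the first coefficient involving $u_g$ by a nonconstant Möbius function of it, and each $\alpha$-edge moves this coefficient up one place. The series $\zeta$ enters only later coefficients. At $x$, the coefficient in question stands at $z^{k-1}$. The earlier coefficients are those of $p_{x,t_{k-1}}$, by the same argument started just beyond $t_{k-1}$.

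Thus $\pi_{x,t}$ is a nonconstant Möbius function of $u_{g(x,t)}$ over the field generated by $u_x$ and the gates of the strips separating $x$ from $t$. The change from the generators of Proposition 3.1 is triangular and invertible. ∎

In particular, if $xy$ is a rung of $t$, then $\pi_{x,t}=u_y$.

Next let $\omega$ be a derivation vanishing on $\mathcal F_U$, where $U$ is convex, and let $t$ be a strip not crossing $U$. For $x\in U$, the chain from $x$ to $t$ begins with strips that cross $U$ and ends with strips $t_1,\dots,t_k=t$ that do not. The latter are independent of $x$. Put
$$[\omega]_{x,t}=\sum_{i=1}^k\omega(\pi_{x,t_i})z^{i-1}.$$

**Proposition 4.2 (Change of base point).** *For $x,y\in U$ one has $[\omega]_{y,t}\equiv\mu\,[\omega]_{x,t}\pmod{z^k}$. The series $\mu$ is invertible and independent of $\omega$. Its coefficients lie in $\mathcal F_C$ for every convex $C$ that contains $x,y$ and is crossed by $t$. If no strip with the label of $t$ separates $x$ from $y$, then $\mu=L_{yx}'(p_{x,t})$.*

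**Proof.** It suffices to treat an edge $xy$, named so that the chain from $y$ is not the shorter one. Apply $\omega$ to $p_{y,t}\equiv L_{yx}p_{x,t}$. It annihilates the matrix, so $\omega(p_{y,t})\equiv L'_{yx}(p_{x,t})\,\omega(p_{x,t})$. The factor is invertible if the chains have equal length. Otherwise it is $z$ times an invertible series, by (2). ∎

**Proposition 4.3 (Linearized solutions).** *Let $H$ be a side of a strip. Suppose elements $Y_v$, $v\in H\cap D$, of an $\mathcal F$-vector space satisfy the linearized equations on all faces of $D$ in $H$. Then there is a derivation of $\mathcal F_H$ sending $u_v$ to $Y_v$.*

**Proof.** Fix $o\in H\cap D$. On each geodesic of $H\cap D$ from $o$ the values are independent, so $Y$ defines a derivation of the field they generate.

Zero curvature on a face is an identity in three free values, so it persists to first order in $Y$. As the half-plane is simply connected, the first variation of $L_{oy}$ does not depend on the path.

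Suppose two geodesics cross $t$, arriving at $y$ and $y'$. Then $L_{oy'}=L_{oy}L_{yy'}$ to first order, and $L_{yy'}$ is invertible at the label of $t$. Since $p_{o,t}$ does not depend on $\zeta$, both geodesics give the same variation of $\pi_{o,t}$. These variations and $Y_o$ define a derivation of $\mathcal F_H$, which agrees with $Y$ on every geodesic from $o$. ∎

**Proposition 4.4 (Generic transfer matrices).** *Let $\mathcal O=\mathbb C[\lambda]/\prod_{\alpha\in S}(\lambda-\alpha)^n$ for a finite set $S$ of labels. Consider a geodesic with values $u_0,\dots,u_N$, labels $\beta_1,\dots,\beta_N\notin S$ and transfer matrix $T=L_N\cdots L_1$. If $N\ge3\dim\mathcal O+3$, then the map*
$$(u_0,\dots,u_N)\mapsto(u_0,u_N,T)\in\mathbb C^2\times PGL_2(\mathcal O)$$
*is dominant.*

**Proof.** Make the following substitutions, in the Bäcklund variables as well.

- For $\mathrm{H1}^\epsilon$: $b\to2b/h$, $w\to1+hw$.
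- For $\mathrm{H2}^\epsilon$: $b\to h^{-3}/2+b/h^2$, $w\to w/h$.
- For $\mathrm{H3}^\epsilon$: $b\to b/h$.

After rescaling, $Q$ is polynomial in $h$. At $h=0$ it becomes $(b-b')(w-w')-\theta$ in the first two cases, and $\alpha(bw+b'w')-\beta(bw'+b'w)$ in the third. Full rank of a Jacobian is an open condition, so it suffices to treat these two equations.

For them, $L_m=e(u_{m-1})J_m\,e(u_m)^{-1}$, where respectively
$$e(u)p=p+u,\quad J_mp=\frac{\beta_m-\lambda}{p};\qquad\quad e(u)p=up,\quad J_mp=\frac{\lambda p-\beta_m}{\beta_mp-\lambda}.$$
Thus
$$T=e(u_{N-1})J_N\,e_{N-1}J_{N-1}\cdots e_1J_1\,e(u_1)^{-1},\qquad e_m=e(u_{m+1})^{-1}e(u_{m-1}).$$
For fixed $u_0,u_1$, the $e_m$ range freely over the one-dimensional group $\Gamma=\{e(u)\}$. The products of the odd-indexed and of the even-indexed $e_m$ determine $u_{N-1},u_N$ bijectively.

Let $G=PGL_2(\mathcal O)\times\Gamma^2$. Let $\Gamma_m\subset G$ consist of the elements $(e,e,1)$ for odd $m$ and $(e,1,e)$ for even $m$. Let $W_m$ be the closure of $\Gamma_mJ_m\cdots\Gamma_1J_1$, an irreducible set. We must show that $W_{N-1}=G$.

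If $\dim W_m=\dim W_{m-1}$, then $W_m=J_mW_{m-1}$ is invariant under both $\Gamma_m$ and $J_m\Gamma_{m-1}J_m^{-1}$. It is enough to show that these subgroups generate $G$, since the dimension then grows at each step until it is full.

With $\beta=\beta_m$, their generators project to
$$\partial_p,\quad\frac{p^2\partial_p}{\lambda-\beta};\qquad\text{respectively}\qquad p\,\partial_p,\quad\frac{\lambda\beta(1+p^2)-(\lambda^2+\beta^2)p}{\beta^2-\lambda^2}\,\partial_p .$$
In both cases the Lie algebra they generate contains invertible multiples of $\partial_p$ and of $p^2\partial_p$. It also contains $\sigma p\,\partial_p$, where $\sigma=1/(\lambda-\beta)$ or $\sigma=(\lambda^2+\beta^2)/(\lambda^2-\beta^2)$.

The function $\sigma$ takes distinct values on $S$ and has nonzero derivative there, so $\mathbb C[\sigma]=\mathcal O$. The projection is therefore all of $sl_2(\mathcal O)$. This algebra is perfect, so the Lie algebra generated in $G$ contains $sl_2(\mathcal O)\times0$. It also projects onto the Lie algebra of $\Gamma^2$, and hence is everything. ∎

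Now let $C^-,C^+$ be finite convex sets separated by $N$ strips. Given $y^-\in C^-$, let $o^+$ be its gate in $C^+$, and let $o^-$ be the gate of $o^+$ in $C^-$. By (M3), exactly those $N$ strips separate $o^-$ from $o^+$. Both vertices lie on a geodesic from $y^-$ to any given $y^+\in C^+$.

Put $T=L_{o^+o^-}$, and let $\mathcal B$ be the set of strips crossing both $C^-$ and $C^+$.

**Proposition 4.5 (Distant sets).** *Let $n$ strips cross $C^-$, and let $N\ge3n^2+3$. Then the strips of $\mathcal B$ with a given label form at most two chains from $o^-$, with different first strips. Moreover:*

*(a) $\mathcal A_{C^-}\cap\mathcal A_{C^+}=\mathbb C$.*

*(b) Choose one of these chains and a polynomial $a(z)$. There is a derivation $\nabla$ vanishing on $\mathcal A_{C^-}$ and $\mathcal A_{C^+}$ such that $\nabla\log T'(p_{o^-,t})$ equals $a(z)$ for $t$ in the chosen chain, and $0$ for $t\in\mathcal B$ with a different label. These equalities hold to the precision of $p_{o^-,t}$.*

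**Proof.** A strip of $\mathcal B$ crosses all $N$ separating strips, so its label differs from theirs. Disjoint strips crossing a common strip are linearly ordered along it. Also, $\mathcal B$ contains the whole chain from $o^-$ to any of its members. This proves the first assertion.

The field of the hull of $C^-\cup C^+$ is generated by three families:

- the free generators of $\mathcal F_{C^-}$;
- the values $u_1,\dots,u_N$ on a geodesic from $o^-$ to $o^+$;
- the $\pi_{o^+,t}$ with $t\notin\mathcal B$ crossing $C^+$.

Indeed, $p_{o^+,t}\equiv Tp_{o^-,t}$ for $t\in\mathcal B$. By counting, these generators are free.

Apply Proposition 4.4 with $S$ the set of labels in $\mathcal B$. The group $PGL_2(\mathbb C[z]/z^n)$ is transitive on pairs of series with different constant terms. So the free generators of $\mathcal F_{C^+}$ are independent over $\mathcal F_{C^-}$, which gives (a).

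For (b), let $p$ be the series of the chosen chain at $o^-$, and let $q$ be that of the other chain with the same label. If there is none, take $q=p+1$. Let $\eta\in sl_2(\mathcal O\otimes\mathcal F)$ equal
$$a(z)\frac{(\zeta-p)(\zeta-q)}{p-q}\,\partial_\zeta$$
at this label, and zero at the others. By Proposition 4.4, some $\nabla=\sum_{0<m<N}c_m\partial_{u_m}$ satisfies $T^{-1}\nabla T=\eta$. Since $\eta$ vanishes at $p$ and $q$, this derivation annihilates all generators of $\mathcal F_{C^\pm}$. Finally, $\nabla\log T'(p)=\eta'(p)=a$. ∎

## 5 Symmetry analysis

At a vertex with value $u$, write $f(p)$ for the polynomial $f$ of an edge with label $\lambda$ joining $u$ to $p$. It has degree at most two in $p$. The three-point characteristic of [3] is
$$K(u;p,q;\lambda)=\frac{f(p)}{p-q}-\frac12f'(p).$$
It is antisymmetric in $p,q$, and
$$K_p=-\frac{f(q)}{(p-q)^2},\qquad K_q=\frac{f(p)}{(p-q)^2},\qquad K_{pq}=-\frac{2K}{(p-q)^2}\ne0.\tag{3}$$

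**Proposition 5.1.** *Let $p\neq q$ be Bäcklund transforms of $u$ with the same parameter $\lambda$, and put $K_x=K(u_x;p_x,q_x;\lambda)$.*

*(a) The equation $Q=0$ relating $u_x,u_y,p_x,p_y$ over an edge $xy$ satisfies $Q_{u_x}K_x+Q_{u_y}K_y+Q_\lambda=0$.*

*(b) The $K_x$ satisfy the linearized equation on every face where $p,q$ are defined.*

**Proof.** Part (a) is verified in Appendix A. For (b), consider the cube with $u$ on the bottom and $p$ on the top. Keep the top fixed, and regard the bottom values as functions of $\lambda$ and of one value $u_x$. By (a), the vector field $\partial_\lambda+K_x\partial_{u_x}$ sends each bottom value $u_y$ to $K_y$. The bottom equation holds identically and does not contain $\lambda$. ∎

We now define the vector fields that occur in the classification.

**Hierarchies.** If $\alpha$ is regular, its tree is a line. Choose a forward direction on it. The two infinite chains from $v$ give power series $p_v(z)$ and $q_v(z)$, which are Bäcklund transforms with parameter $\alpha+z$. Define $K^{\alpha,k}$ by
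$$K\big(u_v;p_v(z),q_v(z);\alpha+z\big)=\sum_{k\ge1}K^{\alpha,k}_vz^{k-1}.$$
The characteristic $K_v^{\alpha,k}$ involves only $u_v$ and the first $k$ coefficients of $p_v$ and $q_v$. By regularity and Proposition 5.1(b), it defines a local symmetry. By (3), it depends on the $k$-th coefficients, so these symmetries are linearly independent.

**Bands.** If an $\alpha$-region $R$ has exactly two boundary strips $s,s'$, put
$$K^{R,s}_v=K(u_v;\pi_{v,s},\pi_{v,s'};\alpha)\quad(v\in R),\qquad K_v^{R,s}=0\quad(v\notin R).$$
Then $K^{R,s'}=-K^{R,s}$. By both parts of Proposition 5.1,
$$K^{R,s}+\partial_{\alpha_s}-\partial_{\alpha_{s'}}\quad\text{preserves the equations.}\tag{4}$$

Suppose that all $\alpha$-regions other than one, the *centre*, are thin. Let $j(R)$ be the distance of $R$ from the centre in the tree, and let $s(R)$ be its boundary strip facing away from the centre. Put
$$N^\alpha=\sum_{R\ne\text{centre}}j(R)\,K^{R,s(R)}.$$

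**Extended point symmetries.** Appendix B shows that these have $\dot\alpha_s=\chi(\alpha_s)$, where $(\xi,\chi)$ is given below and $a_i,c_i$ are constants.

| System | $\xi$ | $\chi(\alpha)$ |
|---|---|---|
| $\mathrm{H1}^\epsilon$ | $a_0+c_1b$ (black), $\;a_1w$ (white) | $c_0+c_1\alpha$ |
| $\mathrm{H2}^\epsilon$ | $2c_1b$ (black), $\;c_1w-c_0$ (white) | $c_0+c_1\alpha$ |
| $\mathrm{H3}^\epsilon$ | $a_1b$ (black), $\;(a_1+c_1)w$ (white), with $a_1\delta=0$ | $c_1\alpha$ |
| T1 | $a_0+a_1x+a_2x^2$ | $c_0+c_1\alpha$ |
| T2 | $a_0+c_1x$ | $c_0+c_1\alpha$ |
| T3 | $2c_1x$ | $c_0+c_1\alpha$ |
| T4$_\delta$ | $a_1x$, with $a_1\delta=0$ | $c_1\alpha$ |

Call $(\xi,\chi)$ *admissible* if there is one $\rho$ such that, for every label with $\chi(\alpha)\ne0$, at most one $\alpha$-region fails to be $\rho$-thin. That region, or any region if none fails, is taken as the centre for $N^\alpha$.

**Proposition 5.2 (Classification).** *For each deformed equation and each Toda equation on $D$, the local symmetries are exactly the vector fields*
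$$X=\sum_{\alpha\ \mathrm{regular}}\ \sum_{k\ge1}c_{\alpha,k}K^{\alpha,k}\;+\;\xi\;+\;\sum_\alpha\chi(\alpha)N^\alpha,\tag{5}$$
*with finitely many nonzero constants $c_{\alpha,k}$ and with $(\xi,\chi)$ admissible.*

*In particular, the symmetry algebra is infinite-dimensional if and only if some label is regular. The span of the hierarchies has codimension at most four for the quad equations and at most five for the Toda equations.*

The proof examines how $X$, on one side of a strip, depends on the values on the other side.

Let $H$ be a side of an $\alpha$-strip $s$, and take differentials modulo $d\mathcal F_H$. For $x\in H$, the forms $d\pi_{x,t}$ with $t$ not crossing $H$ are a basis. By Proposition 4.2, a change of $x$ acts triangularly along each chain. So the following objects do not depend on $x$:

- the $\mathcal A$-span $\Omega$ of the basis forms for which $t$ has label $\alpha$;
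- the component $d^\alpha$ of $d$ in $\Omega$;
- for convex $C$ meeting $H$, the $\mathcal A_C$-span $\Omega(C)$ of the basis forms in $\Omega$ for which $t$ crosses $C$, with $x\in C\cap H$.

A *layer* of range $r$ is a derivation $\omega:\mathcal F_H\to\Omega$ such that $\omega(u_v)\in\Omega(C_r(v))$ for all $v\in H\cap D$.

**Proposition 5.3 (Structure of layers).** *For a nonzero layer there are an integer $k\ge1$, its order, and a path $s_{1-k},\dots,s_k$ in the tree of $\alpha$-strips, with $s_1=s$ and $s_0$ lying in $H$, such that:*

*(a) The region between $s_0$ and $s_1$ is $\rho$-thin, where $\rho$ depends only on $r$ and $D$.*

*(b) $\omega(u_v)=0$ for $v$ behind $s_{1-k}$. Every other $v\in H$ lies in the region between $s_{j-k}$ and $s_{j-k+1}$ for some $1\le j\le k$. There $\omega(u_v)$ is a combination of $d\pi_{v,s_1},\dots,d\pi_{v,s_j}$, and the last coefficient is nonzero if $v$ is an end of a rung of $s_{j-k}$.*

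*(c) If $\omega'$ is a layer with the same order and the same strips, then $\omega-c\,\omega'$ is zero or has lower order for some constant $c$.*

**Proof.** *The zero set.* Translate the half-plane of $H$ into itself by a large distance $\ell$ along the rungs of $s$. Let $Z$ be the set of vertices of the faces meeting the translate. This set is connected. By the Lipschitz property, for $\ell=\ell(r)$ it satisfies $B_r(v)\subset H$ for all $v\in Z$. So $\omega$ vanishes on $\mathcal F_U$, where $U$ is the hull of $Z$.

A segment of length $\ell$ meets a bounded number of faces. Hence there is $\rho=\rho(r)$ with two properties. Every $v\in H\cap D$ is joined to $Z$ by a path in $H\cap D$ of length at most $\rho$. If $v\notin Z$, then $s$ crosses $B_\rho(v)$.

Let $t$ be an $\alpha$-strip crossing $H$ but not $U$. Its side away from $s$ contains arbitrarily large balls, so this side meets $Z$ and therefore contains $Z$. Such strips thus form the last part $s_{1-l},\dots,s_0$ of the chain from $Z$ to $s$, before $s$ itself. If $l\ge1$, all other $\alpha$-strips in $H$ lie behind $s_{1-l}$, and the region between $s_0$ and $s$ is $\rho$-thin.

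*Comparison at two distant places.* Let $t$ be a strip of any label that crosses $H$ but not $U$. It has infinitely many consecutive rungs in $H$. Join two of them, far apart, to vertices $y^\pm\in Z$ by paths as above, and put $C^\pm=C_{\rho+r+1}(y^\pm)$.

The number of strips crossing $C^\pm$ is bounded. On the other hand, every face of $t$ between the two rungs gives a strip separating the rungs. So Proposition 4.5 applies, with $o^\pm\in U$ and $t\in\mathcal B$.

The coefficients of $p_{y^\pm,t}$ are rational in the values on the corresponding path and rung. Hence the coefficients of $[\omega]_{y^\pm,t}$ lie in $\Omega(C^\pm)$. By Proposition 4.2, so do those of $[\omega]_{o^\pm,t}$, and
$$[\omega]_{o^+,t}\equiv\mu_t[\omega]_{o^-,t},\qquad\mu_t=T'(p_{o^-,t}).$$
Consequently, only forms belonging to $\alpha$-strips that cross both $C^\pm$ can occur.

These strips form a single chain $s_1=s,\dots,s_{k'}$, because two chains of $\mathcal B$ cannot both contain $s$. If there are no such strips, then $[\omega]_{o^-,t}=0$. Otherwise, identify truncated series with their vectors of coefficients and write
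$$[\omega]_{o^\pm,t}=A^\pm[d]_{o^\pm,s_{k'}},$$
where $A^\pm$ is a matrix over $\mathcal A_{C^\pm}$. Then $\mu_tA^-=A^+\mu_{s_{k'}}$, the series acting by multiplication.

Apply the derivation $\nabla$ of Proposition 4.5(b) for the chain through $s$. It annihilates $A^\pm$. If the label of $t$ is not $\alpha$, the choice $a=1$ gives $A^\pm=0$. If $t=s_0$, the choice $a=z$ gives $zA^-=A^-z$.

*Conclusion.* For every base point in $U$, the layer thus annihilates all coordinates with labels other than $\alpha$. Since $\omega\ne0$, we have $l\ge1$, which proves (a).

Take $t=s_0$ and $o=o^-$. The matrix $A^-$ is a nonzero $\mathcal A[z]$-linear map from $\mathcal A[z]/z^{k'}$ to $\mathcal A[z]/z^l$. It is therefore multiplication by $z^{l-k}\nu(z)$, with $\nu(0)\ne0$ and $1\le k\le\min(l,k')$. This means that
$$\omega(\pi_{o,s_{j-k}})=\nu(0)\,d\pi_{o,s_j}+(\text{terms in }d\pi_{o,s_i},\ i<j),\qquad1\le j\le k,$$
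and that $\omega$ annihilates all other coordinates of $\mathcal F_H$ based at $o$.

Now $u_v$ depends only on $u_o$ and the coordinates of the strips separating $o$ from $v$. If $v'v$ is a rung of $s_{j-k}$, then $u_v=\pi_{v',s_{j-k}}$. Proposition 4.2, applied to the side containing $o$ and $v'$, gives $\partial u_v/\partial\pi_{o,s_{j-k}}\ne0$. This proves (b).

For (c), use a common range and base point. At every vertex $v$ on a rung of $s_0$, on the side facing $s$, the ratio of the last coefficients of $\omega(u_v)$ and $\omega'(u_v)$ is the ratio of the two values of $\nu(0)$. This one element lies in $\mathcal A_{C_r(v)}$ for all such $v$. By Proposition 4.5(a) it is a constant $c$. Apply (b) to $\omega-c\,\omega'$. ∎

**Proof of Proposition 5.2.** Let $X$ be a local symmetry.

*Step 1. The layers of $X$.* Let $H$ be a side of an $\alpha$-strip. For a quad equation, the forms $d^\alpha X_v$ satisfy the linearized equations in $H$, whose coefficients lie in $\mathcal F_H$. By Proposition 4.3 they define a layer.

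For a Toda equation these forms are given on one colour only, say black. On each face in $H$, the linearized three-leg form determines the variation at one white vertex from that at the other. Around an interior black vertex these rules close up, by the linearized Toda equation. The half-plane is simply connected, so the forms extend to the white vertices once one white variation is chosen.

Construct $Z$ for the range $r+2$, and choose zero at one white vertex of $Z$. The extension then vanishes on $Z$. Every other vertex is reached from $Z$ in a bounded number of steps, so we again obtain a layer, with range depending only on $r$.

For a region $R$ with boundary strip $s$, let $k(R,s)$ be the order of the layer on the side of $s$ containing $R$, or $0$ if the layer vanishes. By Proposition 5.3(b), it is the greatest length of a chain from $R$ through $s$ on whose last coordinate some $X_v$, $v\in R$, depends. This also holds in the Toda case, since both colours occur along each boundary of a strip.

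*Step 2. Order at most one.* If $k(R,s)=1$, then $R$ is thin. By (4), $K^{R,s}$ satisfies the linearized equations in $H$ up to terms in $\mathcal F_H$. So $d^\alpha K^{R,s}$ is a layer of order one. By Proposition 5.3(c), there is a constant $a(R,s)$ with
$$d^\alpha X_v=a(R,s)\,d^\alpha K^{R,s}_v\qquad(v\in R).\tag{6}$$
If $k(R,s)=0$, put $a(R,s)=0$.

*Step 3. Higher order forces regularity.* Let $k=k(R,s_1)\ge2$, with strips as in Proposition 5.3. Let $R^-$ and $R^+$ be the neighbours of $R$ across $s_0$ and $s_1$. Part (b), with $j=k-1$, gives $k(R^-,s_0)=k$.

The layer of $(R^+,s_2)$ is nonzero on $R$, since some $X_v$ there depends on $\pi_{v,s_k}$. So $R^+$ is thin, and this layer has order at least two. The preceding argument then gives $k(R^+,s_2)=k$.

By induction in both directions, all $\alpha$-regions are $\rho$-thin, and all orders in this direction equal $k$. Thus $\alpha$ is regular. Only finitely many labels arise in this way, since each has a strip crossing a fixed ball $B_\rho(v)$.

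*Step 4. Subtracting the hierarchies.* For such a label, $K^{\alpha,k}$ has order $k$ in both directions and involves no coordinates of other labels. By Proposition 5.3(c), subtracting a multiple of it lowers one forward order. By Step 3 it then lowers all of them. We may therefore assume that all forward orders are at most one.

Suppose that the backward orders equal $k\ge2$. The same procedure gives
$$X=X'+\sum_{j=2}^kc_jK^{\alpha,j},$$
where $c_k\ne0$ and $X'$ has backward orders at most one. Let $p_0$ be the first forward coordinate at $v$, and $q_{k-1}$ the $k$-th backward one. Then
$$\frac{\partial^2X_v}{\partial p_0\,\partial q_{k-1}}=c_kK_{pq}\ne0.$$
But by (6), $\partial X_v/\partial p_0$ does not involve $q_{k-1}$. Hence, after finitely many subtractions, all orders are at most one.

*Step 5. The remainder.* Let $R$ be thin, with boundary strips $s,s'$. Compare the mixed derivatives given by (6) for $s$ and for $s'$. Since $K_{pq}\neq0$, we get $a(R,s')=-a(R,s)$. Therefore
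$$X=\sum_Ra(R,s)K^{R,s}+\xi,$$
where $\xi_v$ depends on no $\pi_{v,t}$, and so on $u_v$ alone. The sum runs over the regions of all labels, and those that occur are $\rho$-thin for one $\rho$.

By (4), such a field preserves the equations exactly when $\xi$ is an extended point symmetry with
$$\dot\alpha_s=-a(R,s)-a(R',s),\tag{7}$$
where $R,R'$ are the two regions adjacent to $s$. Thus $\dot\alpha_s=\chi(\alpha_s)$, with $(\xi,\chi)$ from the table.

It remains to solve (7) for each label $\alpha$.

- If all $\alpha$-regions are $\rho$-thin, the coefficients are affine along the line of regions. The $\alpha$-part of $X$ is then $\chi(\alpha)N^\alpha$ plus a multiple of $K^{\alpha,1}$. There are finitely many such labels.
- Otherwise, take as centre a region that is not $\rho$-thin. Its coefficients vanish. By (7) and induction, a region at distance $j$ from it has coefficient $-j\chi(\alpha)$ at the strip facing the centre. So the $\alpha$-part vanishes if $\chi(\alpha)=0$. If $\chi(\alpha)\ne0$, all other regions are $\rho$-thin, and the $\alpha$-part is $\chi(\alpha)N^\alpha$.

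Hence $(\xi,\chi)$ is admissible, and $X$ has the form (5).

*Step 6. The converse.* Every field (5) is local and, by (4) and (7), preserves the equations. A different admissible choice of centres changes it only by finitely many multiples of the $K^{\alpha,1}$. This gives the bounds on the codimension.

For a Toda equation, say on the black vertices, we must still check that $K_v^{\alpha,k}$ and $K_v^{R,s}$ involve only black values. By the tetrahedron property, the matrix $L_{yx}$ along a white diagonal depends only on the two black values of that face. So for white $x$, the coordinates $\pi_{x,t}$ are rational in nearby black values.

Given a black $v$, choose a neighbour $x$ in the same $\alpha$-region. Express $p_v,q_v$ through $u_v,u_x,p_x,q_x$. By (1), the derivatives $\partial p_v/\partial u_x$ and $\partial q_v/\partial u_x$ are the same multiple of $f(p_v)$ and $f(q_v)$. By (3), $K(u_v;p_v,q_v;\lambda)$ is then independent of $u_x$. The argument is the same with the colours exchanged. ∎

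**Remark 5.1.** On the chessboard lattice with constant labels $\alpha,\beta$, both labels are regular, and $N^\alpha=nK^{\alpha,1}$, $N^\beta=mK^{\beta,1}$. Beyond the two hierarchies there are exactly four symmetries for $\mathrm{H1}^\epsilon$, two for $\mathrm{H2}^\epsilon$, and one for $\mathrm{H3}^\epsilon$ (two if $\delta=0$). The list in [3, Section 5] must be enlarged by those whose point part differs on the two colours. An example for $\mathrm{H2}^\epsilon$ is
$$nK^{\alpha,1}+mK^{\beta,1}-\sum_{v\ \mathrm{white}}\partial_{u_v}.$$

**Remark 5.2.** Give each direction of rungs its own label. On a Penrose tiling, the five labels are regular by the pentagrid description [17], so there are exactly five hierarchies. On the rhombille tiling there are exactly three. The latter case covers the Toda equations on the triangular and hexagonal lattices.

**Remark 5.3.** If all strips have different labels, only the point symmetries with $\chi=0$ remain. Then $\mathrm{H2}^\epsilon$ has no nonzero local symmetry, although it still has its Lax pair and Bäcklund transformation.

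## 6 Conclusions and perspectives

The local symmetries of the deformed H equations and of their Toda equations are determined by two pieces of data: which regions between equally labelled strips are thin, and a finite table of extended point symmetries. All of them are rational, although only meromorphic germs were assumed.

The proof uses the particular equations only through their basic structure in Sections 3 and 4, Proposition 4.4 and the appendices. Extending it to Q4 and the elliptic Toda equation would require a proof of Proposition 4.4 that avoids degeneration. We have not computed the commutation relations on general tilings. The classification of conservation laws on such tilings is also left open.

## Appendix A. The polynomials and three-leg forms

Up to a factor, the equations of [3] take our form under these substitutions.

- $\mathrm{H1}^\epsilon$: $b\to\sqrt\epsilon\,b$ and $w\to(w-1)/(\sqrt\epsilon\,(w+1))$.
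- $\mathrm{H2}^\epsilon$: $b\to2\epsilon b-1/(8\epsilon)$ and $w\to w+1/(4\epsilon)$.
- $\mathrm{H3}^\epsilon$: $b\to\epsilon b$ and $\delta\to-\epsilon\delta$.

By the symmetries of $Q$, Proposition 5.1(a) amounts to the identity
$$E:=Q_b\,K(b;w,q;\alpha)+Q_{w'}K(w';b',q';\alpha)=-Q_\alpha\qquad\text{on }Q=0.$$
Here $b'=Lw$ and $q'=Lq$, where $L$ is the Möbius map along the edge $bw'$ at $\lambda=\alpha$.

We have $(b'-q')^2=L'(w)L'(q)(w-q)^2$ and $L'(w)=-Q_w/Q_{b'}$. So (1) and (3) give
$$\kappa\,(w-q)^2\,\partial_qE=Q_bQ_{w'}Q_{b'}+Q_{w'}Q_wQ_b/L'(w)=0.$$
We may therefore evaluate $E$ at $q'=\infty$.

**Equation $\mathrm{H1}^\epsilon$.** Here $\kappa=\theta$ and $f=2w$. The three-leg forms are
$$b-b'=\theta\,\frac{w+w'}{w-w'},\qquad\frac w{w'}=\frac{b-b'+\theta}{b-b'-\theta}.$$
At $q'=\infty$ we have $q=w'$ and $E=w+w'=-Q_\alpha$.

**Equation $\mathrm{H2}^\epsilon$.** Write $Q=FA-F'B$, where
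$$F=b-(w+\alpha)^2,\quad F'=b'-(w+\beta)^2,\quad A=w-w'-\theta,\quad B=w-w'+\theta.$$
Then $\kappa=\theta$ and $f=2F$. The three-leg forms are $F/F'=B/A$ and, with $b=\tau^2$,
$$\frac{w+\alpha+\tau}{w+\alpha-\tau}\cdot\frac{w'+\beta-\tau}{w'+\beta+\tau}=\frac{(\tau+\theta)^2-b'}{(\tau-\theta)^2-b'}.$$
At $q'=\infty$ we have $q=w'-\theta$ and
$$E=A\Big(\frac{2F}B+2(w+\alpha)\Big)+F-F'=F+F'+2(w+\alpha)A=-Q_\alpha .$$

**Equation $\mathrm{H3}^\epsilon$.** Write $Q=FA-F'B$, where
$$F=b-\frac w\alpha-\frac{\delta\alpha}w,\quad F'=b'-\frac w\beta-\frac{\delta\beta}w,\quad A=\alpha w-\beta w',\quad B=\beta w-\alpha w'.$$
Then $\kappa=\alpha(\alpha^2-\beta^2)/2$ and $f=-2wF/\alpha$. The three-leg forms are $F/F'=B/A$ and, with $b=\tau+\delta/\tau$,
$$\frac{w-\alpha\delta/\tau}{w-\alpha\tau}\cdot\frac{w'-\beta\tau}{w'-\beta\delta/\tau}=\frac{\beta^2\tau+\alpha^2\delta/\tau-\alpha\beta b'}{\alpha^2\tau+\beta^2\delta/\tau-\alpha\beta b'}.$$
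At $q'=\infty$ we have $q=\alpha w'/\beta$ and
$$-\alpha E=2\beta wF'-A(F-\alpha F_\alpha)+w'(\beta F-\alpha F')=\alpha\,(AF_\alpha+wF+w'F')=\alpha Q_\alpha.$$
The middle equality uses $FA=F'B$.

## Appendix B. Extended point symmetries

Write a Toda equation additively as $\sum_i\phi_i(x,x_i)=0$. Then $\partial_y\phi(x,y)=n(x)/G(x,y)$, where $n$ does not depend on the edge. The symmetric polynomial $G$ and its discriminant $\Delta(x)$ in $y$ are as follows.

| | $G$ | $\Delta$ |
|---|---|---|
| T1 | $(x-y)^2/\theta$ | $0$ |
| T2 | $\big((x-y)^2-\theta^2\big)/\theta$ | $4$ |
| T3 | $\big((x-y)^2-2\theta^2(x+y)+\theta^4\big)/\theta$ | $16x$ |
| T4$_\delta$ | $\big(x^2+y^2-(\gamma+\gamma^{-1})xy+\delta(\gamma-\gamma^{-1})^2\big)/(\gamma-\gamma^{-1})$ | $x^2-4\delta$ |

Let $V$ be an extended point symmetry. For fixed $x$, each $V\phi_i$ is a function of $\phi_i$ alone. By the three-leg forms and Proposition 3.1, the only relation among the $\phi_i$ is $\sum\phi_i=0$. There are at least three of them, so $\sum V\phi_i=0$ forces $\partial(V\phi_i)/\partial\phi_i$ to be one function of $x$, independent of $i$.

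On an edge with components $\xi(x)$ and $\eta(y)$, this reads
$$\xi G_x-\xi'G+\eta G_y-\eta'G+\dot G=-c\,G,\tag{8}$$
where $\dot G$ is the variation due to the labels, and $c$ depends only on the vertex and on $x$. Exchanging the two ends shows that $c$ is a constant, the same on all edges.

Applying $\partial_y^3$ to (8) gives $\partial_y(\eta'''G^2)=0$. Since $G_y/G$ depends on $x$, the function $\eta$ is a polynomial of degree at most two, and so is $\xi$. The discriminant is unchanged by Möbius transformations of $y$ and by changes of labels. Hence (8) implies
$$\xi\Delta'=2(\xi'-c)\Delta,$$
and likewise for $\eta$. We treat the four cases.

- **T1.** Dividing (8) by $x-y$ and setting $x=y$ gives $\xi=\eta$. Then $\dot\theta=c\,\theta$.
- **T2.** We get $\xi'=\eta'=c$. Then (8) gives $\xi=\eta$ and $\dot\theta=c\,\theta$.
- **T3.** We get $\xi=2cx$ and $\eta=2cy$, and then $\dot\theta=c\,\theta$.
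- **T4$_\delta$.** We get $c=0$, $\xi=ax$ and $\eta=a'y$, with $a\delta=a'\delta=0$. The antisymmetric part of (8) gives $a=a'$, and the symmetric part gives $\dot\gamma=0$.

By connectedness, $\dot\theta=c\,\theta$ on all faces means $\dot\alpha_s=c_0+c\,\alpha_s$. Similarly, $\dot\gamma=0$ means $\dot\alpha_s=c_1\alpha_s$. This gives the Toda rows of the table. Conversely, these fields preserve the equations; for T1 one uses $\sum\theta_i=0$.

The quad rows are translations and scalings that preserve $Q=0$. An extended point symmetry of a quad equation restricts to one of its black Toda equation. After subtracting a field from the table, it therefore fixes all labels and all black values. By (1), its two white components on a face then satisfy
$$\kappa(\beta,\alpha)f(b,w';\beta)\,\xi(w)+\kappa(\alpha,\beta)f(b,w;\alpha)\,\eta(w')=0$$
identically in $b,w,w'$. For $\mathrm{H1}^\epsilon$ this gives $\xi=a_1w$ and $\eta=a_1w'$. For $\mathrm{H2}^\epsilon$ and $\mathrm{H3}^\epsilon$, the two polynomials $f$ have different zeros in $b$, so $\xi=\eta=0$.
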